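\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\set}[2]{\{#1 \,:\, #2\}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\Impl}{\Rightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{flem}[thm]{Folding Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title[Absolute resolvability in countable groups]{Absolute resolvability in arbitrary countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
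A group is absolutely resolvable if it can be colored in two colors so that both color classes are dense in every nondiscrete Hausdorff group topology. In 1994, Comfort and van Mill asked for a description of these groups. Zelenyuk settled the abelian case.

We settle the problem for all countable groups. A countable group fails to be absolutely resolvable exactly when it has a Boolean subgroup that meets the centralizer of each finite set in an infinite set. Every other countable group has a coloring in \emph{infinitely many} colors, each dense in every nondiscrete Hausdorff group topology.

In particular, a finitely generated group is absolutely resolvable if, and only if, its center has finitely many involutions. The proof develops the method by which Golan and Tsaban colored groups with no infinite almost-monochromatic subgroups.
\end{abstract}

\maketitle

\tableofcontents

\section{The Comfort--van Mill Problem}

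Throughout, a \emph{group topology} is a nondiscrete Hausdorff topology in which multiplication and inversion are continuous. A group is \emph{Boolean} if $x^2=e$ for all of its elements $x$. Comfort and van Mill \cite{CvM} proved that an abelian group with no infinite Boolean subgroup splits, in each group topology, into two dense sets. They also considered splittings that do not depend on the topology.

A subset of a group is \emph{absolutely dense} if it is dense in every group topology. The group is \emph{absolutely resolvable} if it has a coloring in two colors with both color classes absolutely dense. It is \emph{absolutely $\omega$-resolvable} if the same holds with a countably infinite set of colors.

\begin{prob}[Comfort--van Mill \cite{CvM}; see also \cite{Gryshko}]\label{CvMprob}
Which groups are absolutely resolvable?
\end{prob}

The problem is already difficult for the group of rational numbers, which was treated by Protasov \cite{ProtasovQ}. Zelenyuk solved it for countable abelian groups \cite{Z99}, and then for all abelian groups.

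\begin{thm}[Zelenyuk \cite{Z00, Z08}]\label{abelian}
Every infinite abelian group with no infinite Boolean subgroup is absolutely $\omega$-resolvable.
\end{thm}

The closest results that we know of for nonabelian groups are also Zelenyuk's \cite{Z02, Zbook}. A countably infinite group with finitely many involutions is absolutely $\omega$-resolvable, provided that it embeds in a compact group. And for each \emph{single} group topology on a countable group, with no open Boolean subgroup, there are infinitely many disjoint dense sets.

We solve Problem \ref{CvMprob} for \emph{arbitrary} countable groups. Our starting point is the following coloring theorem, which needs neither commutativity nor compactness. A set is \emph{almost-monochromatic} if it becomes monochromatic after deleting finitely many elements.

\begin{thm}[Golan--Tsaban \cite{GT}]\label{GT}
A group has a $2$-coloring with no infinite almost-monochromatic subgroup if, and only if, it has no infinite Boolean subgroup.
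\end{thm}

The idea there is to give $x$ and $x\inv$ different colors whenever possible. A symmetric set that escapes this coloring must consist of involutions, and this produces a Boolean group. On Boolean groups, Hindman's Theorem \cite{Hindman} defeats every coloring.

Symmetric neighborhoods of $e$ can be treated in the same way. For Problem \ref{CvMprob}, however, the treatment must be carried out around all points at once, with no knowledge of the topology. To obtain an exact characterization, we must also apply it to the conjugations, and not only to the inversion.

\begin{rem}[Attribution]
The use of local homomorphisms, and of colorings that count local reflections, is due to Zelenyuk; see \cite{Zbook}. Lemma \ref{extend} is a variant of his construction of local homomorphisms, and the Folding Lemma \ref{fold} plays the role of his theorem on local automorphisms of finite order. Lemma \ref{toast} is a clopen version of a Baire category construction of Conley and Miller \cite{CM}. Decompositions of this kind are an established tool for finding definable matchings \cite{BW, BBW}. We prove all of these lemmas in the forms that we need.
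\end{rem}

We write $x^k=k\inv xk$, and $C(F)$ for the centralizer of a set or an element $F$. In a group topology, centralizers are closed subgroups, and thus each of them is either open or nowhere dense.

The product of ultrafilters $p,q$ on a group $G$ is defined by
$$A\in pq \iff \set{x}{x\inv A\in q}\in p.$$
By the Ellis--Numakura Lemma, every nonempty closed subsemigroup of the resulting semigroup $\beta G$ contains an idempotent. The free ultrafilters on an infinite group form a closed subsemigroup. For these facts, see \cite{HS}.

\section{The only obstruction}

From now on, $G$ is a countably infinite group.

\begin{defn}
A subgroup $B\le G$ is \emph{asymptotically central} if $B\cap C(F)$ is infinite for each finite $F\sub G$.
\end{defn}

We first exhibit groups that are not absolutely resolvable. For abelian groups, the following argument is well known.

\begin{lem}\label{obstruction}
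Assume that $G$ has an asymptotically central Boolean subgroup. For each finite coloring of $G$, there is a group topology with a nonempty monochromatic open set.
\end{lem}
\begin{proof}
Let $B$ be such a subgroup. Enumerate $G=\{g_1,g_2,\dots\}$, and let $B_n=B\cap C(\{g_1,\dots,g_n\})$. The free ultrafilters containing all of the groups $B_n$ form a nonempty closed subsemigroup of $\beta G$. Let $p$ be an idempotent there, and let $A_1\in p$ be a monochromatic set with $e\notin A_1$.

We follow the Galvin--Glazer proof of Hindman's Theorem. Given $A_n\in p$, choose $b_n\in A_n\cap B_n$ with $b_n\inv A_n\in p$, and let $A_{n+1}=A_n\cap b_n\inv A_n$. All products $b_{i_1}\cdots b_{i_m}$ ($m\ge 1$, $i_1<\dots<i_m$) belong to $A_1$. In particular, none of them is $e$, and the elements $b_n$ are independent in $B$.

The groups $H_n=\langle b_n,b_{n+1},\dots\rangle$ are therefore infinite, and have trivial intersection. As $g_k$ centralizes $H_n$ for $n\ge k$, they form a base at $e$ for a group topology. The open set $H_1\sm\{e\}$ is contained in $A_1$.
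\end{proof}

Our main result is that there are no other examples.

\begin{thm}\label{main}
For a countably infinite group $G$, the following assertions are equivalent:
\begin{enumerate}
\item $G$ is absolutely $\omega$-resolvable.
\item $G$ is absolutely resolvable.
\item There is a finite coloring of $G$ such that no group topology has a nonempty monochromatic open set.
\item $G$ has no asymptotically central Boolean subgroup.
\end{enumerate}
\end{thm}

The implications $(1)\Impl(2)\Impl(3)$ are immediate, and $(3)\Impl(4)$ is Lemma \ref{obstruction}. For $(4)\Impl(1)$, we prove a theorem that applies to every countable group. Call a group topology \emph{exceptional} if the centralizer of every element is open and, in addition, some Boolean subgroup is open.

\begin{thm}\label{universal}
Every countably infinite group has a coloring in infinitely many colors such that each color class is dense in every group topology that is not exceptional.
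\end{thm}

In a group topology, nonempty open sets are infinite. Thus, an open Boolean subgroup in an exceptional topology is asymptotically central, and Theorem \ref{universal} gives $(4)\Impl(1)$.

The proof of Theorem \ref{universal} occupies the next four sections. A set of integers is \emph{thick} if it contains arbitrarily long intervals. We will find a function $L\colon G\to\Z$ that maps all nonempty open sets, in all nonexceptional group topologies, onto thick sets. Section \ref{sec:local} divides the group topologies into two classes, according to whether all elements of a certain normal subgroup $R$ have open centralizers. Sections \ref{sec:fold} and \ref{sec:strings} treat one class each, and Section \ref{sec:end} combines the two solutions.

\section{A substitute for compactness}\label{sec:local}

Let $\Gamma$ be the countable group of all permutations of $G$ of the form
$$w\mapsto aw^{\varepsilon}b\qquad (a,b\in G,\ \varepsilon=\pm1).$$
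A topology on $G$ is \emph{invariant} if all members of $\Gamma$ are homeomorphisms. It is \emph{zero-dimensional} if it has a base of clopen sets; no separation axiom is assumed. Given a topology, ``for $y$ near $e$'' means ``for all $y$ in some neighborhood of $e$''. A map $\varphi$ from $G$ to a group is a \emph{local homomorphism} if, for each $g\in G$, we have $\varphi(gy)=\varphi(g)\varphi(y)$ for $y$ near $e$.

Let $\cT$ be a zero-dimensional invariant topology, and let $N(\cT)$ be the intersection of all neighborhoods of $e$. Points $u,v$ belong to the same clopen sets if, and only if, $u\inv v\in N(\cT)$. This equivalence relation is preserved by translations on both sides. Hence $N(\cT)$ is a normal subgroup, and open sets are unions of its cosets. The topology is Hausdorff exactly when $N(\cT)$ is trivial.

\begin{lem}\label{extend}
Let $\cT$ be a zero-dimensional invariant topology, and let $\chi$ be a homomorphism from $N=N(\cT)$ to an abelian group. Assume that, for each $z\in N$, we have $\chi(z^y)=\chi(z)$ for $y$ near $e$. Then $\chi$ extends to a local homomorphism on $G$.
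\end{lem}
\begin{proof}
We choose elements $u_1,u_2,\dots$ and clopen neighborhoods $W_1,W_2,\dots$ of $e$ (possibly finitely many), such that the \emph{pieces} $u_nW_n$ are pairwise disjoint, and $W_n$ is disjoint from $u_iW_i$ for $i\le n$. In particular, the pieces are disjoint from $N$. For $w\in u_nW_n$, let $\theta(w)=u_n\inv w$. We arrange that each element of $G$ reaches $N$ after finitely many applications of $\theta$.

Treat the elements of $G$ one at a time. At each stage, the union $P$ of the finitely many pieces already chosen is clopen. Apply $\theta$ to the current element as long as possible. The indices of the visited pieces increase, so we stop at some $u\notin P$. If $u\in N$, there is nothing to do. Otherwise, a clopen set separates $u$ from $e$, and there is a clopen neighborhood $W$ of $e$ with $W$, $uW$ and $P$ pairwise disjoint. Add the piece $uW$. Then $\theta(u)=e$.

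Let $\zeta(w)\in N$ be the point reached from $w$. As the pieces are unions of cosets of $N$, we have $\zeta(wz)=\zeta(w)z$ for $z\in N$. Fix $g\in G$. As the pieces are open, for $y$ near $e$ the element $gy$ visits the same pieces as $g$ does, until it arrives at $\zeta(g)y=y\,\zeta(g)^y$. Thus,
$$\zeta(gy)=\zeta(y)\,\zeta(g)^y$$
for $y$ near $e$, and $\chi\circ\zeta$ is the required extension.
\end{proof}

\begin{defn}
Let $\cC$ be a set of group topologies on $G$. A topology $\cT$ is \emph{$\cC$-admissible} if it is zero-dimensional and invariant and, for each $\tau\in\cC$, the intersection of a $\tau$-neighborhood of $e$ and a $\cT$-neighborhood of $e$ is never $\tau$-nowhere dense.
\end{defn}

The indiscrete topology is $\cC$-admissible, and so is the supremum of a chain of $\cC$-admissible topologies. By Zorn's Lemma, each $\cC$-admissible topology is contained in a maximal one.

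\begin{lem}\label{auto}
In a maximal $\cC$-admissible topology $\cT$, every local homomorphism $\varphi$ into a compact metrizable group is continuous.
\end{lem}
\begin{proof}
Let $\cT'$ be the coarsest refinement of $\cT$ making all maps $\varphi\circ\gamma$ ($\gamma\in\Gamma$) continuous. It is invariant. It is zero-dimensional, since the countable metrizable space $\varphi(G)$ is. It suffices to prove that $\cT'$ is $\cC$-admissible.

Fix $\tau\in\cC$. Let $\cO$ consist of the $\tau$-open neighborhoods of $e$, the $\cT$-open neighborhoods of $e$, and the dense open sets of $\tau$. Let $\Sigma$ be the closed set of all ultrafilters containing $\cO$. As $\cT$ is admissible, $\Sigma\neq\emptyset$. For $A\in\cO$ and $x\in A$ we have $x\inv A\in\cO$, and thus $\Sigma$ is a semigroup. Let $p\in\Sigma$ be an idempotent.

For $\varepsilon=\pm1$ and $g\in G$, let
$$F_\varepsilon(g)=\lim_{y\to p}\varphi(gy^\varepsilon g\inv).$$
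Along $p$, the elements $gy^\varepsilon g\inv$ converge to $e$ in $\cT$. Hence, for all $a\in G$,
\begin{equation}\label{lim}
\lim_{y\to p}\varphi(a\cdot gy^\varepsilon g\inv)=\varphi(a)F_\varepsilon(g).
\end{equation}
Since $pp=p$, we may compute $F_\varepsilon(g)$ as $\lim_{x\to p}\lim_{y\to p}\varphi(g(xy)^\varepsilon g\inv)$. Now,
\begin{align*}
g(xy)g\inv &= (gxg\inv)\cdot gyg\inv,\\
g(xy)\inv g\inv &= (gx\inv g\inv)\cdot (gx)y\inv(gx)\inv.
\end{align*}
By \eqref{lim}, $F_1(g)=F_1(g)^2$ and $F_{-1}(g)=F_{-1}(g)\lim_{x\to p}F_{-1}(gx)$. For both values of $\varepsilon$ and all $g\in G$, it follows that
\begin{equation}\label{one}
\lim_{x\to p}F_\varepsilon(gx)=1.
\end{equation}

Let $q=\lim_{x\to p}\lim_{y\to p}xyx\inv\in\beta G$. As $\cO$ is closed under conjugation, $q\in\Sigma$. For $\gamma(w)=aw^\varepsilon b$, we have
$$\gamma(xyx\inv)=ab\cdot(b\inv x)y^\varepsilon(b\inv x)\inv.$$
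By \eqref{lim} and \eqref{one}, $\lim_{w\to q}\varphi(\gamma w)=\varphi(ab)=\varphi(\gamma e)$. Thus, $q$ contains all $\cT'$-neighborhoods of $e$. It also contains all $\tau$-neighborhoods of $e$, and no $\tau$-nowhere dense set.
\end{proof}

\begin{prop}\label{RT}
There are a normal subgroup $R$ of $G$ and a Hausdorff, zero-dimensional invariant topology $\cT$ on $G$, such that:
\begin{enumerate}
\item No proper subgroup of finite index in $R$ is normal in $G$.
\item For each $r\in R$, the centralizer $C(r)$ is $\cT$-open.
\item $\cT$ is $\cC$-admissible, where $\cC$ is the set of group topologies in which $C(r)$ is open for all $r\in R$.
\item Every local homomorphism from $(G,\cT)$ to a finite group is continuous.
\end{enumerate}
\end{prop}
\begin{proof}
By a character we mean a homomorphism to the circle group. If a topology $\cT$ is maximal admissible for some set of group topologies, then every character of $N(\cT)$ satisfying the hypothesis of Lemma \ref{extend} is trivial. Indeed, its extension is continuous by Lemma \ref{auto}, and is therefore constant on $N(\cT)$.

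Let $\cT_0$ be maximal admissible for the set of \emph{all} group topologies, and let $R=N(\cT_0)$. Let $R_0$ be of finite index in $R$, and normal in $G$. Conjugation defines a homomorphism from $G$ to the finite group $\operatorname{Aut}(R/R_0)$. By Lemma \ref{auto}, its kernel is $\cT_0$-open. In particular, the kernel contains $R$, so that $R/R_0$ is abelian. Each character of $R/R_0$, viewed as a character of $R$, is invariant under this open kernel, and is thus trivial. Hence $R_0=R$, proving (1).

As $R$ is normal, $\Gamma$ permutes the cosets of the groups $C(r)$, $r\in R$. These cosets and $\cT_0$ generate a zero-dimensional invariant topology. It is $\cC$-admissible, because the added sets are open in all members of $\cC$. Extend it to a maximal $\cC$-admissible topology $\cT$. Then (2) and (3) hold, and (4) follows from Lemma \ref{auto}.

Finally, $N(\cT)$ is contained in $R\cap C(R)$, and is thus abelian. By (2), all of its characters satisfy the hypothesis of Lemma \ref{extend}, so they are all trivial. Therefore $N(\cT)=\{e\}$, and $\cT$ is Hausdorff.
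\end{proof}

\section{Folding everywhere}\label{sec:fold}

Coloring $x$ and $x\inv$ differently amounts to folding the group along the inversion, and recording which points were moved. We now fold along all members of $\Gamma$ in turn, and count the moves. The argument is purely topological.

\begin{flem}\label{fold}
Let $X$ be a countable, Hausdorff, zero-dimensional space, and let $\Gamma$ be a countable group of homeomorphisms of $X$. There is a function $L\colon X\to\Z$ with the following property. Let $\tau'$ be any topology containing that of $X$, such that:
\begin{enumerate}
\item All members of $\Gamma$ are $\tau'$-homeomorphisms; and
\item Each point is fixed by some $\sigma\in\Gamma$ that is not the identity on any $\tau'$-neighborhood of this point.
\end{enumerate}
Then $L(V)$ is thick for each nonempty $\tau'$-open set $V$.
\end{flem}
\begin{proof}
Let $X=\{x_1,x_2,\dots\}$, and let $\sigma_1,\sigma_2,\dots$ list each member of $\Gamma$ infinitely often. We use the fact that, in a countable zero-dimensional space, there is a clopen set between each closed set $E$ and each open set $U\supseteq E$. To see this, partition the space into clopen sets, each contained in $U$ or disjoint from $E$.

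\emph{The folds.}
We define closed sets $X=Y_1\supseteq Y_2\supseteq\cdots$ and continuous retractions $\pi_i\colon X\to Y_i$, with $\pi_1$ the identity. Given $\pi_i$, let $\sigma=\sigma_i$, and let $O$ be the open set of points moved by $\sigma$.

Cover $O$ by clopen sets $V_1,V_2,\dots$ with $V_j\cap\sigma V_j=\emptyset$. Let
$$T_j=V_j\sm\bigcup_{l<j}(\sigma T_l\cup\sigma\inv T_l),\qquad T=\bigcup_jT_j.$$
Then $T$ is open, $T\cap\sigma T=\emptyset$, and $O=\sigma\inv T\cup T\cup\sigma T$. In particular, $T$ is clopen in $O$. Let $Q\sub O$ be a clopen subset of $X$, containing those of the points $\pi_ix_1,\dots,\pi_ix_i$ that lie in $O$. In the space $Y_i\cap O$, the closed set
$$E=\set{w\in (Y_i\cap T)\sm Q}{\sigma w\in Y_i}$$
is contained in the open set
$$U=\set{w\in (Y_i\cap T)\sm Q}{\pi_i\sigma w\in\sigma T}.$$
Choose a set $D_i$, clopen in $Y_i\cap O$, with $E\sub D_i\sub U$. Then $D_i$ is open in $Y_i$, and all points of $\overline{D_i}\sm D_i$ are fixed by $\sigma$.

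Let $Y_{i+1}=Y_i\sm D_i$. Let $\rho_i$ be equal to $\pi_i\sigma$ on $D_i$, and to the identity on $Y_{i+1}$. The two formulas agree on $\overline{D_i}\sm D_i$, so $\rho_i$ is continuous. As $D_i\sub T$ and $\rho_iD_i\sub\sigma T$, the map $\rho_i$ retracts $Y_i$ onto $Y_{i+1}$. Let $\pi_{i+1}=\rho_i\pi_i$. By the choice of $Q$,
\begin{equation}\label{stable}
\pi_ix_n=\pi_nx_n\notin D_i\quad\text{for all } i\ge n.
\end{equation}

\emph{The function.}
Let $L_1=0$. Let $L_{i+1}(w)=L_i(w)+L_i(\sigma_i\pi_iw)+1$ if $\pi_iw\in D_i$, and $L_{i+1}(w)=L_i(w)$ otherwise. By \eqref{stable}, the sequence $L_i(w)$ is eventually constant. Let $L(w)$ be its final value.

The function $L_i$ vanishes on $Y_i$. From step $i$ on, the points $w$ and $\pi_iw$ receive the same increments. Hence $L(w)=L_i(w)+L(\pi_iw)$ for all $i$ and $w$. For $w\in D_i$, apply this first with $i+1$ and then with $i$:
\begin{equation}\label{plusone}
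L(w)=L_i(\sigma_iw)+1+L(\pi_i\sigma_iw)=L(\sigma_iw)+1.
\end{equation}

\emph{Thickness.}
Let $\tau'$ be as in the statement. For the rest of the proof, neighborhoods and open sets are those of $\tau'$. Assume that the conclusion fails. Let $k$ be minimal such that, for some nonempty open $V$, the set $L(V)$ does not contain $k+1$ consecutive integers. Call such open sets \emph{poor}, and let $\Omega$ be their union. The image of every nonempty open set contains $k$ consecutive integers. Note that if $x\in\Omega$, $\gamma\in\Gamma$, and $L-L\circ\gamma$ is constant near $x$, then $\gamma x\in\Omega$.

We prove two assertions.

(a) \emph{If $y\in\Omega\sm D_i$ and $Y_i$ is a neighborhood of $y$, then some neighborhood of $y$ is disjoint from $D_i$.}

Otherwise, $y$ is in the closure of $D_i$ in the original topology too, and thus $\sigma_iy=y$. Take a poor set $V$ with $y\in V\sub Y_i$. The set $V'=D_i\cap V\cap\sigma_i\inv V$ is open and nonempty. The set $L(\sigma_iV')$ contains $k$ consecutive integers and, by \eqref{plusone}, $L(V')=L(\sigma_iV')+1$. Both sets are contained in $L(V)$, so $V$ is not poor; a contradiction.

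(b) \emph{For each $i$ and each $x\in\Omega$, there is $\gamma\in\Gamma$ such that, near $x$, the map $\pi_i$ is equal to $\gamma$ and $L-L\circ\gamma$ is constant. Consequently, $\pi_ix\in\Omega$, and $Y_i$ is a neighborhood of $\pi_ix$.}

This is clear for $i=1$. Assume it for $i$, and let $y=\pi_ix$. If $y\notin D_i$ then, by (a), $\rho_i$ is the identity near $y$, and the same $\gamma$ works for $i+1$. If $y\in D_i$, then $D_i$ is a neighborhood of $y$ and, by \eqref{plusone}, $\sigma_iy\in\Omega$. Let $\gamma'$ be provided by the inductive hypothesis at the point $\sigma_iy$. Then $\gamma'\sigma_i\gamma$ works for $i+1$ at $x$.

To conclude, take $x_n\in\Omega$, and let $y=\pi_nx_n$. Choose $i\ge n$ such that $\sigma=\sigma_i$ fixes $y$ and is not the identity near $y$. Let $O,T,Q,E$ be as in step $i$. As $y\notin O$, we have $y\notin D_i\cup Q$. By \eqref{stable} and (b), $y\in\Omega$ and $Y_i$ is a neighborhood of $y$. By (a), $y$ has a neighborhood $V\sub Y_i\sm(D_i\cup Q)$.

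There is $w\in O$ with $\sigma\inv w,w,\sigma w,\sigma^2w\in V$. One of the first three of these points belongs to $T$, and thus to $E$. But $E\sub D_i$, and $D_i$ is disjoint from $V$; a contradiction.
\end{proof}

\section{Strings of conjugates, via Hall's Theorem}\label{sec:strings}

Fix $R$ and $\cT$ as in Proposition \ref{RT}. In this section, topological terms refer to $\cT$, unless another topology is named. We deal with the group topologies in which some element of $R$ has a centralizer that is not open. We will mark finite strings of points, so that every nonempty open set of such a topology contains long strings. The marking must vary continuously, in order not to spoil the function given by the Folding Lemma.

\begin{defn}
A map $E$ from $G$ to the finite subsets of $G$ is \emph{parallel} if, for each $w$, we have $E(wy)=E(w)y$ for $y$ near $e$. A partition of $G$ into finite \emph{cells} is \emph{parallel} if the map sending each point to its cell is parallel.
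\end{defn}

For a finite set $F$ and all small enough clopen neighborhoods $W$ of $e$, the sets $uW$ ($u\in F$) are pairwise disjoint. The copies $Fy$ ($y\in W$) then form a partition of the clopen set $FW$.

In the following lemma, we identify a set of cells with its union. Its \emph{components} are those of the induced subgraph.

\begin{lem}\label{toast}
Consider a graph whose vertices are the cells of a parallel partition. Assume that the map sending $w$ to the union of the neighbors of its cell is parallel. Then there is a clopen set of cells $A$ such that all components of $A$ and of $G\sm A$ are finite.
\end{lem}
\begin{proof}
For a set of cells $S$, let $\partial S$ consist of the cells in $S$ that have a neighbor outside $S$. If $S$ is clopen, then so is $\partial S$. Enumerate the cells as $c_1,c_2,\dots$. We construct clopen sets of cells $\emptyset=S_1\sub S_2\sub\cdots$, each with finite components.

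Given $S_i$, let $C_i$ be the component of $c_i$ in $S_i\cup c_i$. Let $F$ consist of the cells at distance at most $2$ from $C_i$. Let $F'$ be the component of $S_i\cup F$ containing $F$, and let $F''$ consist of $F'$ and its neighbors. All of these sets are finite. Take a clopen neighborhood $W$ of $e$ such that:
\begin{enumerate}
\item The sets $uW$ ($u\in F''$) are pairwise disjoint, and each is contained in $S_i$ or disjoint from it; and
\item For each cell $c$ in $F''$ and each $y\in W$, the set $cy$ is a cell, whose neighbors are the translates by $y$ of the neighbors of $c$.
\end{enumerate}
Let $S_{i+1}=S_i\cup FW$. For $y\in W$, the set $(F''\sm F')y$ is disjoint from $S_{i+1}$. Thus, each component of $S_{i+1}$ is contained in some $F'y$ or in $S_i$, and is finite.

Let $A=\bigcup_j\partial S_j$. With $W$ as in step $i$, the open set $c_iW$ is disjoint from $\partial S_j$ for all $j>i$. Hence the union is locally finite, and $A$ is clopen.

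Assume that $c_i$ is not in $A$. A path from $c_i$ cannot leave $S_{i+1}$ without meeting $\partial S_{i+1}$. Thus, the component of $c_i$ in $G\sm A$ is contained in a component of $S_{i+1}$.

Assume that $c_i$ is in $A$. A cell at distance exactly $1$ from $C_i$ is not in $S_i$, and all of its neighbors are in $S_{i+1}$. Such a cell is in none of the sets $\partial S_j$. Thus, the component of $c_i$ in $A$ is contained in $C_i$.
\end{proof}

\begin{defn}
An \emph{$m$-system} is a family of pairwise disjoint $m$-tuples of distinct elements of $G$, called \emph{strings}, such that:
\begin{enumerate}
\item The union of the strings is clopen; and
\item If $(u_1,\dots,u_m)$ is a string, then so is $(u_1y,\dots,u_my)$ for $y$ near $e$.
\end{enumerate}
The system \emph{serves} a pair $(g,r)\in G\times R$ if, for each group topology $\tau$ in which $C(r)$ is not open, every $\tau$-neighborhood of $g$ contains a string.
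\end{defn}

\begin{lem}\label{onesystem}
Let $g\in G$, $r\in R$ and $m\ge 1$. For each parallel partition with cells of bounded size, there is an $m$-system serving $(g,r)$, such that the union of its strings meets each cell in at most one point.
\end{lem}
\begin{proof}
Let $b$ bound the sizes of the cells. There is a finite set $K\sub R$ that meets at least $2mb$ cosets of each normal subgroup $S$ of $G$ with $r\notin S$. Otherwise, exhaust $R$ by finite sets $K_1\sub K_2\sub\cdots$, and let $S_j$ be a counterexample for $K_j$. A subsequence of the sets $S_j$ converges pointwise to a normal subgroup $S$. We have $r\notin S$, and $R$ meets fewer than $2mb$ cosets of $S$. The subgroup $R\cap S$ then contradicts Proposition \ref{RT}(1).

For $x\in G$, let
$$K(gx)=\set{gx^k}{k\in K}.$$
For all $y$ in the open subgroup $C(K)$, we have $K(wy)=K(w)y$. Thus, the maps $w\mapsto K(w)$ and $u\mapsto\set{w}{u\in K(w)}$ are parallel. Join two distinct cells by an edge if some set $K(w)$ meets both, and let $A$ be as in Lemma \ref{toast}. Call the components of $A$ and of $G\sm A$ \emph{blocks}. The blocks form a parallel partition of $G$.

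For each $w$ with $|K(w)|\ge 2mb$, let $J(w)=K(w)\cap A$ if this set has at least $mb$ elements, and $J(w)=K(w)\sm A$ otherwise. Then $|J(w)|\ge mb$, and $J(w)$ is contained in a single block.

In each block, choose a maximal family of pairwise disjoint sets of the form $J(w)$. Any $t$ of the chosen sets contain at least $tmb$ points, and so meet at least $tm$ cells. Apply Hall's Marriage Theorem, with each chosen set taken $m$ times. We obtain an $m$-tuple inside each chosen set, such that all points of all of these tuples lie in distinct cells. These tuples are our strings.

To obtain an $m$-system, we make the choices in the following order. Go through an enumeration of the blocks. On reaching an untreated block $B$, make the choices in $B$, and copy them to the sets $By$ ($y\in W$). Here, $W$ is a clopen neighborhood of $e$, so small that these sets are pairwise disjoint untreated blocks, and multiplication by $y$ carries the cells and the sets $J(w)$ contained in $B$ onto those contained in $By$. Such a neighborhood exists, since the set treated at earlier stages is clopen. The clopen sets $BW$ partition $G$, and both requirements of an $m$-system follow.

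It remains to show that the system serves $(g,r)$. Let $\tau$ be a group topology in which $C(r)$ is not open, and let $V$ be a $\tau$-neighborhood of $g$. The elements with $\tau$-open centralizers form a normal subgroup $S$, and $r\notin S$. Take $k_1,\dots,k_{2mb}\in K$ in distinct cosets of $S$. For $i\neq j$, the set
$$\set{x}{x^{k_i}=x^{k_j}}=C(k_ik_j\inv)$$
is $\tau$-nowhere dense. Choose $x$ outside these finitely many sets, so close to $e$ in $\tau$ that $gx^k\in V$ for all $k\in KK\inv K$. Then $J(gx)$ is defined and, by maximality, meets a chosen set $J(gx')$. It follows that $x'=x^k$ for some $k\in KK\inv$. Hence $K(gx')\sub V$, and $K(gx')$ contains a string.
\end{proof}

We next make the systems for different pairs disjoint.

\begin{prop}\label{allsystems}
Enumerate all triples $(g_n,r_n,m_n)$, $n\ge 1$, with $g_n\in G$, $r_n\in R$ and $m_n\ge 1$. There are $m_n$-systems serving the pairs $(g_n,r_n)$, such that all strings of all of these systems are pairwise disjoint.
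\end{prop}
\begin{proof}
We construct parallel partitions $E_0,E_1,\dots$, each coarser than its predecessor and each with cells of bounded size. We also construct locally constant functions $h_n\colon G\to\Z$, such that $h_n-h_{n-1}$ is constant on each cell of $E_{n-1}$. Begin with the partition into singletons, and $h_0=0$.

At step $n$, let $M=2^{n+1}m_n$. Apply Lemma \ref{onesystem} to $E_{n-1}$, to obtain an $M$-system serving $(g_n,r_n)$. For each string $(u_1,\dots,u_M)$ and each $j$, add a constant to $h_{n-1}$ on the cell of $u_j$, so that the value at $u_j$ becomes $j$. Leave $h_{n-1}$ unchanged on the other cells. This defines $h_n$. For each string, merge the $M$ cells that it meets. By the definition of an $M$-system, $h_n$ is locally constant and the new partition is parallel.

Let $F$ be the union of the cells of $e$ and of $g_n$ in the new partition. For a small clopen neighborhood $W$ of $e$, the copies $Fy$ ($y\in W$) are pairwise disjoint unions of cells. Merge each of them into one cell, and let $E_n$ be the result. It is parallel, and the bound on the sizes of the cells was multiplied by at most $2M$. For $y\in W$, the points $y$ and $g_ny$ are in the same cell of $E_n$.

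Each $w\in G$ is in the cell of $e$ in $E_n$ for all large $n$, and the number
$$f(w)=h_n(w)-h_n(e)$$
is the same for all of these $n$. For every $n$, the function $f-h_n$ is constant on the cells of $E_n$. Thus, for $y$ near $e$,
$$f(g_ny)-f(y)=h_n(g_ny)-h_n(y)=h_n(g_n)-h_n(e)=f(g_n).$$
That is, $f\colon G\to\Z$ is a local homomorphism. By Proposition \ref{RT}(4), the pairwise disjoint sets
$$U_n=\set{w}{f(w)\equiv 2^n \pmod{2^{n+1}}}$$
are clopen.

On each string of step $n$, the function $f$ takes $2^{n+1}m_n$ consecutive values. Exactly $m_n$ points of the string are therefore in $U_n$. Delete the others. As $U_n$ is clopen, we are left with an $m_n$-system. It serves $(g_n,r_n)$, and its strings lie in $U_n$.
\end{proof}

\section{One coloring for all topologies}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $L_0$ be the function provided by the Folding Lemma \ref{fold} for the space $(G,\cT)$ and the group $\Gamma$ of Section \ref{sec:local}. For each string $(u_1,\dots,u_m)$ of each system in Proposition \ref{allsystems}, let
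$$L(u_j)=L_0(u_1)+j\qquad(1\le j\le m).$$
At all other points, let $L=L_0$. Color $w$ by the exponent of the largest power of $2$ dividing $L(w)$, and by $0$ if $L(w)=0$. A set whose image under $L$ is thick receives all colors.

Let $\tau$ be a group topology that is not exceptional, and let $V$ be a nonempty $\tau$-open set. We show that $L(V)$ is thick.

If $C(r)$ is not $\tau$-open for some $r\in R$, then $V$ contains strings of all lengths, and we are done. Assume, then, that $\tau$ belongs to the set $\cC$ of Proposition \ref{RT}(3).

There is $\sigma\in\Gamma$, with $\sigma e=e$, whose set of fixed points is $\tau$-nowhere dense. If some centralizer $C(k)$ is not $\tau$-open, take conjugation by $k$. If all centralizers are $\tau$-open, take the inversion. Indeed, suppose that the $\tau$-closed set $I=\set{x}{x^2=e}$ has an interior point $x$. Take a $\tau$-neighborhood $U\sub C(x)$ of $e$ with $xU\sub I$. For $y\in U$, we have $y^2=(xy)^2=e$. Let $U'$ be a $\tau$-neighborhood of $e$ with $U'U'\sub U$. Any two elements of $U'$ commute, since they and their product are in $I$. Thus, $\langle U'\rangle$ is an open Boolean subgroup, and $\tau$ is exceptional; a contradiction.

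Let $\tau'$ be the invariant topology generated by $\tau$ and $\cT$. As $\cT$ is $\cC$-admissible, $\sigma$ is not the identity on any $\tau'$-neighborhood of $e$. The map $w\mapsto g\sigma(g\inv w)$ has the same property at the point $g$. By the Folding Lemma, $L_0$ maps all nonempty $\tau'$-open sets onto thick sets.

If $V$ meets no string, then $L(V)=L_0(V)$ is thick. Otherwise, let $(u_1,\dots,u_m)$ be a string with some $u_j\in V$. Take a $\tau'$-open neighborhood $W$ of $e$ such that $u_jW\sub V$, and $(u_1y,\dots,u_my)$ is a string for all $y\in W$. Then $L(V)$ contains the thick set
$$L(u_jW)=L_0(u_1W)+j.\qedhere$$
\end{proof}

This completes the proof of Theorem \ref{main}. In particular, for countable groups, commutativity is not needed in Theorem \ref{abelian}.

\begin{cor}\label{noBoolean}
Every countably infinite group with no infinite Boolean subgroup is absolutely $\omega$-resolvable.\qed
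\end{cor}

Corollary \ref{noBoolean} covers all countable torsion-free groups and all countable groups of odd exponent. It also covers the Tarski Monsters, some of which carry group topologies \cite{KOO}.

For finitely generated groups, only the center matters.

\begin{cor}\label{fg}
For an infinite, finitely generated group $G$, the following assertions are equivalent:
\begin{enumerate}
\item $G$ is absolutely $\omega$-resolvable.
\item $G$ is absolutely resolvable.
\item The center of $G$ has only finitely many involutions.
\end{enumerate}
\end{cor}
\begin{proof}
The center is the centralizer of a finite generating set. Thus, a subgroup is asymptotically central exactly when its intersection with the center is infinite. The central involutions and $e$ form a Boolean group. Apply Theorem \ref{main}.
\end{proof}

Unlike in Theorem \ref{GT}, the answer depends on the way that the Boolean subgroups sit in the group.

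\begin{exam}
The lamplighter group $\Z_2\wr\Z$ and the group of finitely supported permutations of $\N$ both have infinite Boolean subgroups, and both have trivial center. The former carries group topologies, being residually finite, and is absolutely $\omega$-resolvable by Corollary \ref{fg}. The latter is not absolutely resolvable: The transpositions $(1\,2),(3\,4),\dots$ generate an asymptotically central Boolean subgroup.
\end{exam}

Countability was used in each of Sections \ref{sec:local}--\ref{sec:strings}, and our proof does not settle Problem \ref{CvMprob} for uncountable nonabelian groups. The first question there is the following.

\begin{prob}
Is every uncountable group with no infinite Boolean subgroup absolutely resolvable?
\end{prob}

\end{document}
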